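\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Period, energy and total turning in the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for any $N$ positive masses moving in $\R^d$ there are constants $c,C>0$ such that every collision-free periodic orbit of the Newtonian $N$-body problem, with period $T$ and energy $E$, satisfies
$$
c\,\Theta\le T|E|^{3/2}\le C\,\Theta,
$$
where $\Theta$ is the total angle turned in one period by the segments joining the bodies. This follows from bounds on the turning of arbitrary solutions over finite time intervals. In particular, $T|E|^{3/2}$ grows at least linearly with the word length of a planar orbit. For three-body orbits with zero angular momentum and no stutters we obtain, up to constant factors, the linear law found numerically by Dmitra\v sinovi\'c \& \v Suvakov (Phys.\ Lett.\ A 379 (2015), 1939--1945).
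\end{abstract}

\section{Introduction}

In 1619 Kepler published his third law. In modern terms it says that the period $T$ and the energy $E$ of an elliptic orbit of two bodies are related by
$$
T|E|^{3/2}=\frac{\pi(m_1m_2)^{3/2}}{\sqrt{2(m_1+m_2)}}.
$$
For the $N$-body problem
\begin{equation}\label{newton}
\ddot q_i=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{r_{ij}^3},\qquad q_i\in\R^d,\quad r_{ij}=|q_i-q_j|,
\end{equation}
the quantity $T|E|^{3/2}$ is still invariant under scaling, but it varies from one periodic orbit to another.

Dmitra\v sinovi\'c \& \v Suvakov (2015) observed that, for the known periodic orbits of three equal masses with zero angular momentum, $T|E|^{3/2}$ is roughly proportional to the length $L_f$ of the word that describes the homotopy class of the orbit. They left the explanation as a problem for mathematicians, and suggested that only finitely many topological types occur with $T|E|^{3/2}$ below a given bound. Li \& Liao (2017) found $T|E|^{3/2}/L_f\approx2.433\pm0.075$ for 695 families of orbits. Further evidence was given by Jankovi\'c \& Dmitra\v sinovi\'c (2016), Dmitra\v sinovi\'c et al.\ (2018) and Li et al.\ (2018), and Sun (2018) conjectured a form of the law for $N$ bodies.

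The rigorous results that we know of bound the period from above. Three bodies with zero angular momentum and negative energy must repeatedly become collinear (Montgomery, 2007), and they do so at intervals of at most $C|E|^{-3/2}$ (Tsygvintsev, 2022). To bound the period from below one has to show that an orbit cannot do a great deal of winding in a short time. There are two difficulties. The energy does not prevent a pair from forming a very tight, rapidly revolving binary, since its binding energy can be offset by the kinetic energy of the other bodies. Also, angular velocities are unbounded near collisions, and close encounters can be nested inside one another.

In this paper we prove a two-sided law for any number of bodies, any masses, any angular momentum and any dimension $d\ge2$. Put $e_{ij}=(q_i-q_j)/r_{ij}$, and define the \emph{total turning} over a time interval $J$ by
$$
\Theta(J)=\sum_{i<j}\int_J|\dot e_{ij}|\dd t.
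$$
We show that every collision-free periodic orbit satisfies
\begin{equation}\label{law}
c\,\Theta([0,T])\le T|E|^{3/2}\le C\,\Theta([0,T]),
\end{equation}
where $c$ and $C$ depend only on the masses and on $d$. For two bodies $\Theta=2\pi$ per revolution. For a planar orbit $\Theta/\pi$ is the average crossing number of the braid traced out by the bodies, so it dominates the word length. Periodicity is used only at the very end: we deduce (\ref{law}) from estimates that hold for arbitrary solutions on finite intervals.

It follows that $T|E|^{3/2}\ge cL_f$ for all periodic three-body orbits in the plane, which proves the finiteness suggested by Dmitra\v sinovi\'c \& \v Suvakov. The reverse inequality cannot hold for all orbits, since Lagrange's have $L_f=0$, but it does hold when the angular momentum vanishes and there are no `stutters'. Our constants are not explicit, and we do not account for the numerical value $2.433$.

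In Section \ref{lower} we give a short proof that every solution with negative energy must turn. In Section \ref{upper} we prove the upper bound on the turning, and with it (\ref{law}). Section \ref{applications} contains applications.

\section{Solutions with negative energy}\label{lower}

Throughout the paper a solution is a collision-free, and hence real analytic, solution of (\ref{newton}) whose centre of mass is at rest at the origin. We write
$$
M=\sum_im_i,\qquad K=\frac12\sum_im_i|\dot q_i|^2,\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad E=K-U,
$$
and $\varphi(m)=m(M-m)$. The positive constants $c$ and $C$ may change from line to line, and depend only on the masses and on $d$ unless we say otherwise.

We will often project the motion onto a line. Given a unit vector $e$, let $x_i=e\cdot q_i$, and at each time label the bodies so that $x_1\le\dots\le x_N$. For $1\le k<N$ set
\begin{equation}\label{gaps}
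g_k=x_{k+1}-x_k,\qquad P_k=\sum_{i>k}m_i\dot x_i,\qquad f_k=\sum_{i\le k<j}\frac{m_im_j(x_j-x_i)}{r_{ij}^3},
\end{equation}
and let $f_0=f_N=0$. Thus $P_k$ is the momentum beyond the $k$th gap and $f_k$ is the attraction across it. While the order is unchanged,
\begin{equation}\label{forces}
\dot P_k=-f_k,\qquad m_k\ddot x_k=f_k-f_{k-1},\qquad 0\le f_k\le M^2g_k^{-2}.
\end{equation}

\begin{theorem}\label{Lower}
Any solution with $E<0$ on an interval $J$ satisfies
$$
\Theta(J)\ge c|E|^{3/2}|J|-C.
$$
\end{theorem}

\begin{proof}
Thin equatorial bands have small measure in the unit sphere. So there is a $\kappa>0$ such that, given any $N(N-1)/2$ unit vectors, some unit vector $e$ has an inner product of modulus at least $2\kappa$ with each of them. By subdividing $J$, it is enough to show that $\Theta(J)\le\kappa$ implies that $|J|\le C|E|^{-3/2}$.

Choose $e$ in this way for the vectors $e_{ij}$ at one time in $J$. If $\Theta(J)\le\kappa$ then $|x_i-x_j|\ge\kappa r_{ij}$ throughout $J$. So the order of the $x_i$ is fixed, and $f_k\ge cg_k^{-2}$. Since $U\ge|E|$, at each time some gap satisfies $g_k\le M^2/|E|$.

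Let $p_k=\varphi(m_1+\dots+m_k)$, so that $p_0=p_N=0$ and
\begin{equation}\label{weights}
\frac{p_{k+1}-p_k}{m_{k+1}}-\frac{p_k-p_{k-1}}{m_k}=-(m_k+m_{k+1}).
\end{equation}
For $\lambda>M^2/|E|$ consider $Y=\sum_kp_k\min(g_k,\lambda)$. Put $\tilde p_k=p_k$ if $g_k<\lambda$ and $\tilde p_k=0$ otherwise, with $\tilde p_0=\tilde p_N=0$. By (\ref{forces}), in the sense of distributions,
$$
\ddot Y\le\sum_k\tilde p_k\ddot g_k=\sum_k\left(\frac{\tilde p_{k+1}-\tilde p_k}{m_{k+1}}-\frac{\tilde p_k-\tilde p_{k-1}}{m_k}\right)f_k.
$$
If $g_k<\lambda$ then the coefficient of $f_k$ is at most $-(m_k+m_{k+1})$, by (\ref{weights}). Otherwise it is at most $C$, and $f_k\le M^2\lambda^{-2}$. Hence $\ddot Y\le-cE^2+C\lambda^{-2}$. Taking $\lambda$ to be a large multiple of $1/|E|$ we obtain
$$
\ddot Y\le-cE^2\qquad\mbox{and}\qquad 0\le Y\le C/|E|\qquad\mbox{on }J,
$$
and therefore $|J|^2\le C|E|^{-3}$.
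\end{proof}

\section{Solutions that remain in a ball}\label{upper}

In this section we fix a solution on an interval $[a-h,b+h]$, where $h>0$, and suppose that $|q_i|\le R$ on this interval for every $i$. The energy may have either sign. We set
$$
\lambda_*=\min\left\{|E|^{-1},\,(h/R)^2,\,(h/2)^{2/3}\right\}\qquad\mbox{and}\qquad J_*=[a-h/2,\,b+h/2].
$$

Before proving the main theorem we show that, on any length scale $\lambda\le\lambda_*$, speeds and energies are no larger than in a Kepler orbit of size $\lambda$. The key is the following escape criterion. Criteria of this kind go back to Birkhoff (1927) for three bodies, and separating subsystems of $N$ bodies were studied by Marchal \& Saari (1976). The device of maximising over groups of particles, so that only well-separated groups contribute to the force, is borrowed from the work of Graf (1990) in scattering theory.

\begin{lemma}\label{escape}
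For every direction $e$, at any time in $J_*$ at which $g_k>0$,
$$
|P_k|\le C\min(g_k,\lambda_*)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Call the time $t_0$, and keep the labels that the bodies have at that time. Let $g$ be the width of the $k$th gap at $t_0$, let $\xi$ be its midpoint, and let $P=P_k(t_0)$. Put
$$
\sigma_0=\frac g{2M},\qquad \sigma(t)=\sigma_0+\sigma_0^{-1/2}(t-t_0)\quad\mbox{for }t\ge t_0.
$$
For each subset $A$ of $\{1,\dots,N\}$, with total mass $m_A$, define
$$
L_A(t)=\sum_{i\in A}m_i(x_i(t)-\xi)-\sigma(t)\varphi(m_A),
$$
and let $\Lambda=\max_AL_A$. Since $L_\emptyset=0$ we have $0\le\Lambda\le2MR$.

Suppose that $A$ attains the maximum at time $t$, and take $i\in A$ and $j\notin A$. Comparing $A$ with $A\setminus\{i\}$ and with $A\cup\{j\}$ gives
$$
x_i-\xi\ge\sigma(M-2m_A+m_i),\qquad x_j-\xi\le\sigma(M-2m_A-m_j).
$$
So $r_{ij}\ge\sigma(m_i+m_j)$. The forces within $A$ cancel in $\ddot L_A$, and therefore $\ddot L_A(t)\ge-C\sigma(t)^{-2}$. As a maximum of finitely many analytic functions, $\Lambda$ is piecewise analytic and its derivative can only jump upwards. Hence for almost every $t>t_0$,
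$$
\dot\Lambda(t)\ge\dot\Lambda(t_0+)-C\int_{t_0}^\infty\sigma^{-2}\dd t=\dot\Lambda(t_0+)-C\sigma_0^{-1/2}.
$$

At time $t_0$ the maximum is attained by $A_0=\{k+1,\dots,N\}$. Indeed, let $m$ be the mass of the symmetric difference of $A$ and $A_0$. Replacing $A_0$ by $A$ lowers the sum in $L_A$ by at least $gm/2$, and changes the last term by at most $\sigma_0Mm=gm/2$. Thus
$$
\dot\Lambda(t_0+)\ge\dot L_{A_0}(t_0)\ge P-M^2\sigma_0^{-1/2},
$$
and so $\dot\Lambda\ge P-Cg^{-1/2}$ for $t>t_0$. Integrating over $[t_0,t_0+h/2]$ yields
$$
P\le Cg^{-1/2}+4MR/h\le Cg^{-1/2}+4M\lambda_*^{-1/2}.
$$
Reversing time gives the same bound for $-P$.
\end{proof}

\begin{lemma}\label{kinetic}
Let $\lambda\le\lambda_*$, and let $J\subset J_*$ be an interval with $|J|\le\lambda^{3/2}$. Then
$$
\int_JK\dd t\le C\lambda^{1/2}\qquad\mbox{and}\qquad\sum_i\int_J|\dot q_i|\dd t\le C_0\lambda,
$$
for a constant $C_0\ge1$. In particular each $r_{ij}$ varies by at most $C_0\lambda$ on $J$.
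\end{lemma}

\begin{proof}
For a direction $e$ put $Z=\sum_k\min(g_k,\lambda)P_k$. The order of the $x_i$ changes only finitely often, and $P_k$ can jump only when $g_k=0$. So $Z$ is continuous and piecewise smooth, and $|Z|\le C\lambda^{1/2}$ by Lemma \ref{escape}. Since the total momentum is zero, summation by parts gives
$$
\sum_k\dot g_kP_k=\sum_im_i\dot x_i^2,\qquad\sum_kg_kf_k=\sum_{i<j}\frac{m_im_j(x_i-x_j)^2}{r_{ij}^3}.
$$
Using (\ref{forces}), and then Lemma \ref{escape} for the gaps with $g_k\ge\lambda$, we find that almost everywhere
\begin{align*}
\dot Z&=\sum_{g_k<\lambda}\dot g_kP_k-\sum_k\min(g_k,\lambda)f_k\\
&\ge\sum_im_i\dot x_i^2-\sum_{i<j}\frac{m_im_j(x_i-x_j)^2}{r_{ij}^3}-C(K/\lambda)^{1/2}.
\end{align*}
Now add these inequalities as $e$ runs over an orthonormal basis. Since $|E|\le1/\lambda$, the right-hand sides sum to
$$
2K-U-C(K/\lambda)^{1/2}=K+E-C(K/\lambda)^{1/2}\ge K/2-C/\lambda.
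$$
Integrating over $J$ gives the first estimate, and the second follows from the Cauchy--Schwarz inequality.
\end{proof}

Now let $S$ be a set of at least two bodies. We write $y$ for their configuration relative to their own centre of mass, with the mass inner product and norm $\|y\|^2=\sum_{i\in S}m_i|y_i|^2$. The size $\rho=\|y\|$ is comparable to $\diam S$. Let $U_S$ and $\Theta_S$ be the parts of $U$ and $\Theta$ that come from pairs in $S$, and let $E_S=\frac12\|\dot y\|^2-U_S$. Let $\gamma_S$ be the least distance from a body in $S$ to a body outside $S$, with $\gamma_S=\infty$ if there is none. Then
\begin{equation}\label{sub}
\ddot y=\nabla U_S(y)+F,\qquad\|F\|\le C\gamma_S^{-2}.
\end{equation}
The next lemma removes the first of the difficulties mentioned in the introduction.

\begin{lemma}\label{energy}
If $\lambda\le\lambda_*$, $t\in J_*$ and $\gamma_S(t)\ge\lambda$, then $|E_S(t)|\le C/\lambda$.
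\end{lemma}

\begin{proof}
Take an interval $J\subset J_*$ of length $(\lambda/(2C_0))^{3/2}$ that contains $t$. By Lemma \ref{kinetic}, $\gamma_S\ge\lambda/2$ on $J$, and $K\le C/\lambda$ at some time in $J$. At that time $|E_S|\le K+U=2K-E\le C/\lambda$. Finally $\dot E_S=\langle\dot y,F\rangle$, so by (\ref{sub}) and Lemma \ref{kinetic} the variation of $E_S$ on $J$ is at most $C/\lambda$.
\end{proof}

To follow a close encounter we use the variables of McGehee (1974),
$$
\mathrm{d}\tau=\rho^{-3/2}\dd t,\qquad s=y/\rho,\qquad v=\rho^{1/2}\dot\rho,\qquad w=s',
$$
where a prime denotes $\mathrm{d}/\mathrm{d}\tau$. Let $V$ be the restriction of $U_S$ to the sphere $\|s\|=1$, and let $\nabla V$ be its gradient on that sphere.

We say that $S$ is \emph{$\lambda$-tight} on a closed interval $J\subset[a,b]$ if $\lambda\le\lambda_*$ and
$$
\gamma_S\ge\lambda\quad\mbox{and}\quad\rho\le\delta\lambda\quad\mbox{throughout }J,
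$$
where $\delta\in(0,1)$ is a constant that will be fixed in the next lemma. In this case we write $\varepsilon=\rho/\lambda$. Since $\dot y=\rho^{-1/2}(vs+w)$, equation (\ref{sub}) and Lemma \ref{energy} give $\rho'=v\rho$ and
\begin{align}
\tfrac12v^2+\tfrac12\|w\|^2-V(s)&=\rho E_S=O(\varepsilon),\label{M1}\\
v'&=\tfrac12\|w\|^2+O(\varepsilon),\label{M2}\\
w'+\|w\|^2s&=\nabla V(s)-\tfrac12vw+O(\varepsilon).\label{M3}
\end{align}

\begin{lemma}\label{tight}
There is a choice of $\delta$ for which the following holds. Suppose that $S$ is $\lambda$-tight on $J$, and that the minimum of $\rho$ over $J$ occurs at $\tau=\tau_*$. Then, on $J$,
$$
|v|\le C,\qquad\left|\int_{\tau_*}^\tau\varepsilon\dd\tau\right|\le C\varepsilon(\tau),\qquad\mbox{and}\qquad\int_J\|w\|^2\dd\tau\le C.
$$
\end{lemma}

\begin{proof}
We have $U_S\ge c/\rho$. So by Lemma \ref{energy} there is a $\delta_0>0$ such that
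\begin{equation}\label{LJ}
\frac{\mathrm{d}^2}{\mathrm{d}t^2}\rho^2=4E_S+2U_S+2\langle y,F\rangle\ge\frac c\rho
\end{equation}
at all times in $J_*$ at which $\gamma_S\ge\lambda/2$ and $\rho\le\delta_0\lambda$.

Take $t\in J$ and let $\rho_0=\rho(t)$. The interval $[t-\rho_0^{3/2},t+\rho_0^{3/2}]$ lies in $J_*$, and by Lemma \ref{kinetic} we have $\rho\le C\rho_0$ and $\gamma_S\ge\lambda-C_0\rho_0$ on it. If $\delta$ is small enough then (\ref{LJ}) shows that $\rho^2$ is convex on this interval. Its derivative at the midpoint is therefore at most $C\rho_0^{1/2}$ in modulus, which means that $|v|\le C$.

To the right of its minimum $\rho_*$ on $J$ the function $\rho$ is increasing. Multiplying (\ref{LJ}) by $\rho\dot\rho$ and integrating from the minimum gives $v^2\ge c(1-\rho_*/\rho)$. Since $\rho'=v\rho$,
$$
\int_{\tau_*}^\tau\rho\dd\tau\le C\int_{\rho_*}^{\rho(\tau)}\left(\frac r{r-\rho_*}\right)^{1/2}\dd r\le C\rho(\tau).
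$$
The same argument applies to the left of the minimum, which proves the second estimate. The third now follows on integrating (\ref{M2}).
\end{proof}

The interval $J$ can be arbitrarily long in the time $\tau$, so Lemma \ref{tight} does not exclude a slow drift of $s$ near the central configurations. We control this with the gradient inequality of \L ojasiewicz (1963): if $V$ is real analytic near a critical point $s_0$, then there are $\theta\in(0,1/2]$ and $C$ such that
$$
|V(s)-V(s_0)|^{1-\theta}\le C\|\nabla V(s)\|\qquad\mbox{for }s\mbox{ near }s_0.
$$
This inequality was used to exclude infinite spin at collisions by Moeckel \& Montgomery (2025), and without any isolation hypothesis by Wang \& Yu (2026). We need a version of their finite-length estimates that is uniform over all near-collisions. The cross term in the function $W$ below is taken from Haraux \& Jendoubi (1998).

\begin{lemma}\label{drift}
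Suppose that $S$ is $\lambda$-tight on $J$, and that $V(s)\le B$ on an interval $J'\subset J$. Then $\Theta_S(J')\le C_B$, where $C_B$ depends only on $B$, the masses and $d$.
\end{lemma}

\begin{proof}
In this proof constants may also depend on $B$. The set $\{V\le B\}$ is compact and contains no collisions, so $|e_{ij}'|\le C\|w\|$ on $J'$ for $i,j\in S$. It is therefore enough to bound $\int_{J'}\|w\|\dd\tau$.

Cover the critical points in $\{V\le B\}$ by finitely many neighbourhoods on which the gradient inequality holds. Outside these neighbourhoods $\|\nabla V\|$ is bounded below. We obtain a finite non-empty set $\mathcal V\subset(0,\infty)$ and a $\theta\in(0,1/2]$ such that
\begin{equation}\label{Loj}
\dist(V(s),\mathcal V)^{1-\theta}\le C\|\nabla V(s)\|\qquad\mbox{whenever }V(s)\le B.
\end{equation}

With $\tau_*$ as in Lemma \ref{tight}, define on $J'$
$$
D=\|w\|^2+\|\nabla V\|^2+\varepsilon,\qquad W=v+\beta\langle\nabla V,w\rangle+\alpha\int_{\tau_*}^\tau\varepsilon\dd\tau.
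$$
Note that $D\le C$, by (\ref{M1}). From (\ref{M2}) and (\ref{M3}), for $0<\beta\le1$,
$$
W'=\tfrac12\|w\|^2+\beta\left(\|\nabla V\|^2-\tfrac12v\langle\nabla V,w\rangle+\mathrm{Hess}\,V(w,w)\right)+\alpha\varepsilon+O(\varepsilon).
$$
Since $v$ and $\mathrm{Hess}\,V$ are bounded, we can fix $\beta$ small and $\alpha$ large so that
\begin{equation}\label{Wup}
W'\ge cD>0.
\end{equation}

Let $\mathcal Z=\{\pm\sqrt{2u}:\ u\in\mathcal V\}$. By (\ref{M1}) we have $v^2=2V+O(D)$, and by Lemma \ref{tight} we have $|W-v|\le CD$. Hence $W$ is bounded, and
$$
\dist(W,\mathcal Z)\le C\dist(V(s),\mathcal V)+CD.
$$
Since $D\le C$ and $1-\theta\ge1/2$, it follows from (\ref{Loj}) that $\dist(W,\mathcal Z)^{1-\theta}\le CD^{1/2}$. Combining this with (\ref{Wup}),
$$
\|w\|\le D^{1/2}\le CW'D^{-1/2}\le CW'\dist(W,\mathcal Z)^{\theta-1}.
$$
As $W$ is strictly increasing and $\mathcal Z$ is finite,
$$
\int_{J'}\|w\|\dd\tau\le C\int_{-C}^C\dist(z,\mathcal Z)^{\theta-1}\dd z\le C.\qedhere
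$$
\end{proof}

We deal with nested encounters by induction on the number of bodies involved. Let $(\mathrm H_n)$ be the statement that $\Theta_S(J)\le C$ whenever $2\le|S|\le n$ and $S$ is $\lambda$-tight on $J$ for some $\lambda$. Note that $(\mathrm H_1)$ is vacuous.

\begin{lemma}\label{split}
Assume $(\mathrm H_n)$. Let $\lambda\le\lambda_*$, and let $J\subset[a,b]$ be an interval with $|J|\le\lambda^{3/2}$ on which $\gamma_S\ge\lambda$. Suppose that either $|S|\le n$, or $|S|=n+1$ and $\diam S\ge\lambda$ on $J$. Then $\Theta_S(J)\le C$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,1/2)$ be a small constant. By Lemma \ref{kinetic} we can cut $J$ into a bounded number of intervals on each of which every $r_{ij}$ varies by at most $\eta^{N^2}\lambda$. Let $J'$ be one of them.

There are fewer than $N^2$ mutual distances. So we can find $\mu=\eta^l\lambda$, with $0\le l<N^2$, such that none of them lies in $[\eta\mu,\mu)$ at the start of $J'$. At that time `$r_{ij}<\eta\mu$' is an equivalence relation on $S$, and under either hypothesis each class $A$ has at most $n$ members. Throughout $J'$ we have
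$$
\diam A\le2\eta\mu\qquad\mbox{and}\qquad\gamma_A\ge\mu/2.
$$
If $\eta$ is small enough then every class with two or more members is $(\mu/2)$-tight on $J'$, and $\Theta_A(J')\le C$ by $(\mathrm H_n)$. If $i$ and $j$ lie in different classes then, by Lemma \ref{kinetic},
$$
\int_{J'}|\dot e_{ij}|\dd t\le\frac2\mu\int_{J'}\left(|\dot q_i|+|\dot q_j|\right)\dd t\le\frac{2C_0\lambda}\mu\le C.\qedhere
$$
\end{proof}

\begin{lemma}\label{induction}
The statement $(\mathrm H_N)$ holds.
\end{lemma}

\begin{proof}
Assume $(\mathrm H_n)$, and let $S$ be a set of $n+1$ bodies that is $\lambda$-tight on $J$. Cut $J$ into consecutive pieces of $\tau$-length one, with at most one shorter piece left over.

First we show that each piece contributes at most $C$ to $\Theta_S(J)$. Since $\rho'=v\rho$ and $|v|\le C$, on a single piece $\rho$ is comparable to its initial value $\rho_0$. So the piece has $t$-length at most $C\rho_0^{3/2}$, and on it both $\gamma_S$ and $\diam S$ are at least $\lambda'=c\rho_0$, where $\lambda'\le\lambda_*$. Lemma \ref{split}, applied with $\lambda'$ on a bounded number of subintervals, gives the claim.

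Now call a piece \emph{quiet} if it has $\tau$-length one and $\int\|w\|^2\dd\tau\le\zeta$ over it, where $\zeta\in(0,1)$. A quiet piece contains a point at which $\|w\|\le1$. At this point (\ref{M1}) shows that $V(s)\le B$, for a constant $B$ that does not depend on $\zeta$. Moreover $s$ moves by at most $\zeta^{1/2}$ during the piece. Fix $\zeta$ so small that $V\le2B$ on the closed $\zeta^{1/2}$-neighbourhood of the compact set $\{V\le B\}$. Then $V(s)\le2B$ on every quiet piece.

By Lemma \ref{tight} at most $1+C/\zeta$ pieces are not quiet. The quiet pieces therefore make up at most $2+C/\zeta$ intervals, and Lemma \ref{drift} applies to each of these. This proves $(\mathrm H_{n+1})$.
\end{proof}

We can now prove the main theorem. We call a solution \emph{periodic}, with period $T$, if there is an orthogonal map $\Omega$ of $\R^d$ such that $q_i(t+T)=\Omega q_i(t)$ for all $i$ and $t$. This includes orbits that are periodic in a rotating frame.

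\begin{theorem}\label{Main}
There are constants $c,C>0$, depending only on the masses and on $d$, with the following properties.
\begin{enumerate}
\item[(i)] If a solution satisfies $|q_i|\le R$ on $[a-h,b+h]$ for every $i$, then
\begin{equation}\label{finite}
\Theta([a,b])\le C+C(b-a)\left(|E|^{3/2}+\frac{R^3}{h^3}+\frac1h\right).
\end{equation}
\item[(ii)] Any periodic solution with period $T$ satisfies
$$
c\,\Theta([0,T])\le T|E|^{3/2}\le C\,\Theta([0,T]).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Cut $[a,b]$ into at most $1+(b-a)\lambda_*^{-3/2}$ intervals of length at most $\lambda_*^{3/2}$. By Lemma \ref{induction} we can apply Lemma \ref{split} to each of them, with $n=N$, $\lambda=\lambda_*$ and $S$ the set of all the bodies. Since $\lambda_*^{-3/2}\le|E|^{3/2}+(R/h)^3+2/h$, this proves (i).

A periodic solution is bounded on $\R$. It has $E<0$, because the second derivative of $\sum_im_i|q_i|^2$ is $4E+2U$ and has mean zero. Also $\Theta([0,kT])=k\,\Theta([0,T])$ for every positive integer $k$. Theorem \ref{Lower}, and (\ref{finite}) with $h\to\infty$, now give
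$$
ckT|E|^{3/2}-C\le k\,\Theta([0,T])\le C+CkT|E|^{3/2}.
$$
Dividing by $k$ and letting $k\to\infty$ yields (ii).
\end{proof}

Note that for three bodies the two constants in (ii) cannot be taken to be equal. With unit masses, the circular orbits of Lagrange and Euler both have $\Theta=6\pi$ per revolution, while the values of $T|E|^{3/2}$ are $3\pi/\sqrt2$ and $5\pi/2$ respectively. Note also that the proof does not require the central configurations to be finite in number, or isolated.

\section{Some applications}\label{applications}

We now turn to some consequences of Theorem \ref{Main}.

\subsection{Braids}

Consider a planar solution with $q_i(t+T)=q_i(t)$ for every $i$. It determines a braid type, that is, a conjugacy class in the braid group on $N$ strands. Let $n_B$ be the least length of a word in the Artin generators that represents this class.

Projecting onto a direction $e$ gives a diagram of the braid, with a crossing whenever $e\cdot e_{ij}=0$. For almost every $e$ all these crossings are transversal, and a small perturbation of the loop then separates any simultaneous crossings without changing their number. So this number is at least $n_B$. By Crofton's formula its average over $e$ is $\Theta([0,T])/\pi$. Therefore $T|E|^{3/2}$ is comparable to the average crossing number, and
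$$
T\ge c\,n_B\,|E|^{-3/2}.
$$
In particular, for given masses at most $\mathrm{e}^{CX}$ braid types occur among all periodic orbits with $T|E|^{3/2}\le X$, for any $X\ge1$.

\subsection{The three-body problem}

Take $N=3$ and $d=2$, and consider a solution that is periodic up to a rotation and is not always collinear. A collinear instant is called a \emph{syzygy}, and its type is the label of the middle body. Let $n$ be the number of syzygies in one period. Discard any tangential syzygies, and then repeatedly cancel cyclically adjacent pairs of the same type (`stutters'). What remains is the reduced syzygy sequence, which is an invariant of the free homotopy class of the orbit on the punctured shape sphere. For nearly equal masses every such class contains a periodic orbit (Moeckel \& Montgomery, 2015).

Let $\ell$ be the length of the reduced sequence. The cyclically reduced word in the free group on two letters has one letter for each entry of two chosen types. Since no two neighbouring entries are equal, its length satisfies $\ell/2\le L_f\le\ell$.

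Between a syzygy of type $j$ and one of a different type, the angle of the triangle at the $j$th body changes from $\pi$ to $0$. This contributes at least $\pi$ to $\Theta$, and so $\ell\le\Theta([0,T])/\pi$. By Theorem \ref{Main},
\begin{equation}\label{words}
T|E|^{3/2}\ge c\,\ell\ge c\,L_f,
\end{equation}
whatever the angular momentum. Thus only finitely many homotopy classes occur with $T|E|^{3/2}$ below a given bound.

Now suppose that the angular momentum is zero. Tsygvintsev (2022, Theorem 2.1) showed that a collision-free solution with zero angular momentum and $E<0$ has a syzygy in every interval of length $C|E|^{-3/2}$, with $C$ depending only on the masses. Hence $T|E|^{3/2}\le Cn$. For an orbit without stutters, by which we mean that $n=\ell$, we can combine this with (\ref{words}) to obtain
$$
c\le\frac{T|E|^{3/2}}{L_f}\le C.
$$
Up to the values of the constants this is the law of Dmitra\v sinovi\'c \& \v Suvakov and Li \& Liao, and it holds for arbitrary masses.

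\subsection{Motions that are not periodic}

Finally, suppose that a solution exists for all $t\in\R$ and that $\max_i|q_i(t)|=o(|t|)$ as $t\to\pm\infty$, as is the case for every bounded motion. Then $E\le0$, since the second derivative of $\sum_im_i|q_i|^2$ is at least $4E$. Letting $h\to\infty$ in (\ref{finite}) and using Theorem \ref{Lower}, we find that
$$
c|E|^{3/2}|J|-C\le\Theta(J)\le C|E|^{3/2}|J|+C
$$
for every interval $J$, however close the bodies come to collision. This gives an escape criterion in terms of winding alone. If a solution on $\R$ violates the upper bound on a single interval, then $\limsup\max_i|q_i(t)|/|t|>0$ in at least one direction of time.

If instead a solution exists for $t\ge0$ and $\nu=\limsup_{t\to\infty}\max_i|q_i(t)|/t$ is finite, then we can apply (\ref{finite}) on the intervals $[a,2a]$ with $h=a$. Summing over dyadic intervals gives
$$
\limsup_{t\to\infty}\frac{\Theta([0,t])}t\le C\left(|E|^{3/2}+\nu^3\right).
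$$
So the winding of any motion that expands at most linearly also grows at most linearly.

\section*{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item G.\,D. Birkhoff (1927) \emph{Dynamical Systems}. AMS Colloquium Publications 9.

\item V. Dmitra\v sinovi\'c, A. Hudomal, M. Shibayama \& A. Sugita (2018) Linear stability of periodic three-body orbits with zero angular momentum and topological dependence of Kepler's third law: a numerical test. \emph{J. Phys. A} 51, 315101.

\item V. Dmitra\v sinovi\'c \& M. \v Suvakov (2015) Topological dependence of Kepler's third law for collisionless periodic three-body orbits with vanishing angular momentum and equal masses. \emph{Phys. Lett. A} 379, 1939--1945.

\item G.\,M. Graf (1990) Asymptotic completeness for $N$-body short-range quantum systems: a new proof. \emph{Comm. Math. Phys.} 132, 73--101.

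\item A. Haraux \& M.\,A. Jendoubi (1998) Convergence of solutions of second-order gradient-like systems with analytic nonlinearities. \emph{J. Differential Equations} 144, 313--320.

\item M.\,R. Jankovi\'c \& V. Dmitra\v sinovi\'c (2016) Angular momentum and topological dependence of Kepler's third law in the Broucke--Hadjidemetriou--H\'enon family of periodic three-body orbits. \emph{Phys. Rev. Lett.} 116, 064301.

\item X. Li, Y. Jing \& S. Liao (2018) Over a thousand new periodic orbits of a planar three-body system with unequal masses. \emph{Publ. Astron. Soc. Japan} 70, 64.

\item X. Li \& S. Liao (2017) More than six hundred new families of Newtonian periodic planar collisionless three-body orbits. \emph{Sci. China Phys. Mech. Astron.} 60, 129511.

\item S. \L ojasiewicz (1963) Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels. In \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, Paris, 87--89.

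\item C. Marchal \& D.\,G. Saari (1976) On the final evolution of the $n$-body problem. \emph{J. Differential Equations} 20, 150--186.

\item R. McGehee (1974) Triple collision in the collinear three-body problem. \emph{Invent. Math.} 27, 191--227.

\item R. Moeckel \& R. Montgomery (2015) Realizing all reduced syzygy sequences in the planar three-body problem. \emph{Nonlinearity} 28, 1919--1935.

\item R. Moeckel \& R. Montgomery (2025) No infinite spin for planar total collision. \emph{J. Amer. Math. Soc.} 38, 225--241.

\item R. Montgomery (2007) The zero angular momentum, three-body problem: all but one solution has syzygies. \emph{Ergodic Theory Dynam. Systems} 27, 1933--1946.

\item B.\,H. Sun (2018) Kepler's third law of $n$-body periodic orbits in a Newtonian gravitation field. \emph{Sci. China Phys. Mech. Astron.} 61, 054721.

\item A. Tsygvintsev (2022) On some collinear configurations in the planar three-body problem. arXiv:2211.02512.

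\item Z. Wang \& G. Yu (2026) No infinite spin in the $n$-body problem in all dimensions. arXiv:2609.33250.

\end{list}
}

\end{document}
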